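\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{times}

\begin{document}

\title{Optimal bandwidth of fine-period photonic crystal waveplates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how achromatic a two-dimensional dielectric photonic crystal
waveplate can be when its lateral period is small compared with the
wavelength. Over a band of frequency ratio $B$, the smallest relative
retardance error of a transparent plate is given by an elliptic modulus, close
to $4\exp(-\pi^2/2\ln B)$. The limit follows from Maxwell's equations and is
uniform in the thickness and cross section of the crystal. We construct
crystals that approach it when the range of refractive indices is
unrestricted. A transparent half waveplate of this kind can keep a 200:1
polarization contrast throughout a 3:1 band, but not throughout a 3.01:1 band.
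\end{abstract}

\maketitle

A two-dimensional (2D) photonic crystal delays light polarized along its rods
and light polarized across them by different amounts. It can therefore serve
as a waveplate even though its constituents are isotropic \cite{Li}. Solli,
McCormick, Chiao and Hickmann demonstrated such a half waveplate and measured a
contrast better than 200:1 in the window 15.2--15.4 GHz \cite{Solli}. They
attributed the birefringence to dispersion from neighboring band gaps and
suggested that it could be tailored. Here we ask how far the tailoring can go.

Structural dispersion has since been used to flatten the retardance of
subwavelength gratings \cite{Kikuta,Boye}, of bulk crystals \cite{SolliNJP} and
of periodic stacks of anisotropic films \cite{Jen}. These are particular
designs. The closest general study is that of Kameshkov \emph{et al.}
\cite{Kameshkov}. By effective-medium theory and numerical optimization, they
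found that one rectangular silicon grating holds its retardance to $\pm3\%$
over a relative bandwidth of at most about 46\%. They proposed multilayers and
shaped profiles as ways to do better. Wide bands are also reached by stacking
plates with rotated axes \cite{Pancharatnam,Ardavan}, but such a stack is no
longer a 2D crystal. Causality bounds in the tradition of Bode and Fano
\cite{Fano} are known for many optical functions \cite{Bernland,Cassier,Miller}.
We know of none for the retardance of a 2D crystal of arbitrary thickness and
profile.

The physical reason for a limit is as follows. In a finely structured crystal,
the field along the rods always sees the larger effective permittivity. Each
anisotropic region therefore adds retardance of the same sign, weighted by the
local wave impedance. Band gaps can reshape this impedance, but it remains the
impedance of a passive system. A constant retardance would require a real
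impedance proportional to $1/\omega$, which a passive system can only
approximate. Since the argument involves no absolute length, the limit depends
only on the ratio of the band edges.

In this work, we derive the exact value of this limit and construct crystals
that approach it. The results are analytical. By a \emph{crystal} we mean a
lossless, nondispersive, nonmagnetic structure with permittivity
$1\le\epsilon(y,z)\le n^2$. It is independent of $x$, has period $a$ in $y$, and
is vacuum outside $0<z<L$. The dependence on $z$ is arbitrary, so finite
lattices, chirped lattices and coatings are all included. Light of vacuum
wavenumber $k$ and time dependence $e^{-i\omega t}$ is incident along $z$. Let
$t_\parallel$ and $t_\perp$ be the transmission amplitudes for the electric
field along $x$ and along $y$, and write $t_\parallel/t_\perp=e^F$. The
retardance is $\delta=\mathrm{Im}\,F$, modulo $2\pi$. For input polarized at
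$45^\circ$, the ratio of the powers behind crossed and aligned analyzers is the
contrast
\begin{equation}
\mathcal C=\left|\frac{t_\parallel-t_\perp}{t_\parallel+t_\perp}\right|^2
=\left|\tanh\frac F2\right|^2 .
\end{equation}
For the band $k_1\le k\le k_2$, put $B=k_2/k_1>1$ and
\begin{equation}
q=\exp\left(-\frac{\pi^2}{2\ln B}\right),\qquad
\rho_B=\left(\frac{\sum_{j\in\mathbb Z}q^{2(j+1/2)^2}}
{\sum_{j\in\mathbb Z}q^{2j^2}}\right)^{2}=4q-16q^3+\cdots .
\label{rho}
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Fix a target retardance
$0<\delta_0\le\pi$.}

(i) \emph{For every $\rho>\rho_B$ and $\sigma>0$, there is a crystal with
$|\delta-\delta_0|\le\rho\delta_0$ and
$|t_\parallel|^2,|t_\perp|^2\ge1-\sigma$ throughout the band. Its period $a$ can
be made arbitrarily small with $n$ fixed.}

(ii) \emph{For every $n$ and every $\rho<\rho_B$, there is a $\sigma>0$ such
that no crystal with $k_2a\le\sigma$ has these properties.}

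(iii) \emph{For every $n$ and every
$\mathcal C_0>\overline{\mathcal C}_B=\coth^2[\pi q/(1+q^2)]$, there is a
$\sigma>0$ such that no crystal with $k_2a\le\sigma$ has
$\mathcal C\ge\mathcal C_0$ throughout the band, however much it reflects.}

\emph{In} (ii) \emph{and} (iii), \emph{$\sigma$ does not depend on the
thickness or the profile of the crystal.}
\medskip

The optimal contrast of a transparent half waveplate is thus
\begin{equation}
\mathcal C_B=\cot^2(\pi\rho_B/2).
\end{equation}
We first prove the limits (ii) and (iii), and then give the construction (i).

Call $\Phi(k)$ \emph{admissible} if $g=\Phi/(ik)$ is positive real. This means
that $g$ is analytic for $\mathrm{Im}\,k>0$, has $\mathrm{Re}\,g\ge0$ there, and
is real on the imaginary axis. Equivalently, as a function of $s=k^2$, $\Phi$
has $\mathrm{Im}\,\Phi\ge0$ for $\mathrm{Im}\,s>0$ and is nonpositive on the
negative axis. Both directions follow from the maximum principle for the
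bounded harmonic functions $\arg\Phi$ and $\arg g$. Below, $C$ and $c$ denote
positive constants that depend only on $n$ and $B$.

\medskip\noindent\textbf{Lemma 1.} \emph{If $k_2a\le c$, neither transmission
amplitude vanishes in the band. There are a continuous branch of $F$, an
increasing change of frequency $\Omega=k[1+O(k_2^2a^2)]$, and an admissible
function $\hat\Phi(\Omega)$, continuous up to the band, such that}
\begin{equation}
\max_{\rm band}|F(k)-\hat\Phi(\Omega)|\le Ck_2a\,\max_{\rm band}|F| .
\label{approx}
\end{equation}

Ordinary homogenization does not give this estimate, because its phase errors
accumulate with $L$.

\emph{Proof.} We begin with an exact reduction to one dimension. Put
$K=2\pi/a$ and $\chi=\epsilon-1$, and let a bar over $\epsilon$ or $\chi$ denote
the average over $y$. Norms use the measure $dy\,dz/a$. Let $\nu$ be either
polarization, with $e_\parallel=e_x$ and $e_\perp=e_y$. Write the field as
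$E=u(z)e_\nu+v$, where $u$ is the $y$-average of $E\cdot e_\nu$. Let $G=(mK,p)$
be the wavevector conjugate to $(y,z)$. For $|s|<K^2$, the equation
$(\mathrm{curl\,curl}-s)E=s\chi E$ gives $v=T_\nu\chi E$, where
\begin{equation}
T_\parallel=\frac{s}{G\cdot G-s},\qquad
T_\perp=\frac{s-GG^{T}}{G\cdot G-s}\qquad(m\ne0).
\label{T}
\end{equation}
For $m=0$ we have $T_\parallel=0$ and $T_\perp=-e_ze_z^T$. Let $f$ be the
operator $u\mapsto(\epsilon-\bar\epsilon)u\,e_\nu$. Eliminating $v$ leaves
\begin{equation}
\hat p^2u=s(\bar\epsilon+W_\nu)u,\qquad
W_\nu=f^\dagger(1-T_\nu\chi)^{-1}T_\nu f,\qquad \hat p=-i\,d/dz .
\label{reduced}
\end{equation}

To justify the inverse, note that at $s=0$ we have $T_\parallel=0$ and
$T_\perp=-\Gamma$, where $\Gamma$ is the orthogonal projection on curl-free
fields. The operator $1+\Gamma\chi$ is block triangular, with diagonal blocks
$\Gamma\epsilon\Gamma\ge1$ and $1$, so its inverse has norm at most $C$. Now let
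$|s|\le(cK)^2$, and replace $p$ by $p+i\eta$ with complex $|\eta|\le cK$. This
changes $T_\nu$ by $O(c)$ in norm, so the inverse stays bounded if $c$ is small.
The replacement turns $W_\nu$ into $e^{\eta z}W_\nu e^{-\eta z}$, as in the
method of Combes and Thomas \cite{Combes}. That is immediate for imaginary
$\eta$. It follows for other $\eta$ by analyticity, since $W_\nu$ acts within
$[0,L]$.

Let $w$ be the Fourier multiplier $|m|K/|G|$, with unshifted $G$, and put
$Ju=w[(\epsilon-\bar\epsilon)u]$. For $m\neq0$, Eq.~(\ref{T}) shows that
$T_\nu e_\nu$ and $e_\nu^TT_\nu$ are $O(w)$, and that $e_\nu^TT_\nu e_\nu$ is
$O(w^2)$, with or without the shift. The identity
$(1-T\chi)^{-1}T=T+T\chi(1-T\chi)^{-1}T$ then gives
\begin{equation}
e^{\eta z}W_\nu e^{-\eta z}=J^\dagger Y_\nu(s,\eta)J,\qquad\|Y_\nu\|\le C,
\label{factor}
\end{equation}
where $Y_\nu$ acts on functions of zero $y$-average and is analytic in $s$.

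The difference $Y(s)=Y_\parallel(s,0)-Y_\perp(s,0)$ satisfies
$Y(s^*)=Y(s)^\dagger$. Moreover
$Y(0)=I^\dagger(\Gamma\epsilon\Gamma)^{-1}I\ge n^{-2}$, because
$I=\Gamma e_y/w$ is an isometry. Cauchy's estimates give
$\|Y(s)-Y(0)\|\le C|s|/K^2$ and $\|Y(s)-Y(s^*)\|\le C|\mathrm{Im}\,s|/K^2$ in a
smaller disk. Hence there is a wavenumber $k_*=cK$ such that, for
$s=|s|e^{i\theta}$ with $|s|\le k_*^2$ and $0<\theta\le\pi$,
\begin{equation}
Y=Y_r^{1/2}(1+iH)Y_r^{1/2},\qquad Y_r\ge\frac1{2n^2},\qquad
H=H^\dagger,\qquad\|H\|\le\tfrac12\sin\theta .
\label{sector}
\end{equation}

Next we express $t_\nu$ through Fredholm determinants \cite{Jost,Simon}. Put
$V_\nu=\bar\chi+W_\nu$. On $[0,L]$, the outgoing Green function
$\mathcal G=(i/2k)e^{ik|z-z'|}$ is of trace class. Subtracting the rank-one
kernel $(i/2k)e^{ik(z-z')}$ gives $\mathcal G_V$, which equals
$-k^{-1}\sin k(z'-z)$ for $z<z'$ and zero otherwise. The Lippmann--Schwinger
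equation gives
$t_\nu=1+(ik/2)\int e^{-ikz}V_\nu(1-s\mathcal GV_\nu)^{-1}e^{ikz}dz$. By the
determinant formula for a rank-one perturbation,
\begin{equation}
t_\nu=N_\nu/\Delta_\nu,\qquad
N_\nu=\det(1-sV_\nu\mathcal G_V),\qquad
\Delta_\nu=\det(1-sV_\nu\mathcal G).
\label{det}
\end{equation}
We will show that the denominators supply the admissible function and that the
numerators supply only a small error.

For the denominators, let $W_\lambda=(1-\lambda)W_\perp+\lambda W_\parallel$ and
$\mathcal M_\lambda=\hat p^2/s-\bar\epsilon-W_\lambda$, with
$0\le\lambda\le1$. Given $u\in H^1(\mathbb R)$, form
$E=ue_\nu+(1-T_\nu\chi)^{-1}T_\nu fu$. Then $(s^{-1}\mathrm{curl\,curl}-\epsilon)E$
equals $(\mathcal M u)e_\nu$, where $\mathcal M$ is the operator at the
corresponding endpoint. Pairing with $E$ gives
$\langle u,\mathcal Mu\rangle=\|\mathrm{curl}\,E\|^2/s-\langle E,\epsilon E\rangle$.
Taking convex combinations, we find
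\begin{equation}
\langle u,\mathcal M_\lambda u\rangle=\alpha/s-\beta,\qquad
\alpha\ge\|u'\|^2,\quad\beta\ge\|u\|^2 .
\end{equation}
By the Lax--Milgram theorem, $R_\lambda=\mathcal M_\lambda^{-1}$ exists for
$0<\theta\le\pi$. Its quadratic form takes values $\alpha/s^*-\beta$, whose
arguments lie in $[\theta,\pi]$. Differentiating the determinant with respect to
$\lambda$, we obtain a logarithm of $\Delta_\perp/\Delta_\parallel$,
\begin{equation}
\Phi=\int_0^1\mathrm{Tr}\,[\,Y\,JR_\lambda J^\dagger\,]\,d\lambda .
\label{trace}
\end{equation}
Insert Eq.~(\ref{sector}), and approximate $H$ in norm by operators with finite
spectrum. The trace is then a limit of sums of terms $(1+ih)\zeta$, with
$|h|\le\tan(\theta/2)$ and $\arg\zeta\in[\theta,\pi]$. All these terms lie in
the half-plane $\theta/2\le\arg\le\pi+\theta/2$. Since $\arg k=\theta/2$, the
function $g=\Phi/(ik)$ has $\mathrm{Re}\,g\ge0$. It is real on the imaginary
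axis, so by reflection it is positive real in the half-disk $|k|<k_*$,
$\mathrm{Im}\,k>0$.

We also need a lower bound on $g$. Define
$\tau(b)=\mathrm{Tr}\,[J(\hat p^2+b^2)^{-1}J^\dagger]$. At $k=ib$ with
$0<b<k_*$, we have $0<-\mathcal M_\lambda\le C(\hat p^2/b^2+1)$. Therefore
Eqs.~(\ref{sector}) and (\ref{trace}) give
\begin{equation}
g(ib)\ge c\,b\,\tau(b).
\label{lower}
\end{equation}
Let $\hat\epsilon_m(p)$ be the Fourier transform of $\epsilon$, and put
$\mu=|m|K$. Evaluating a convolution of two Lorentzians gives
\begin{equation}
b\,\tau(b)=\sum_{m\ne0}\int\frac{dp}{4\pi}\,|\hat\epsilon_m(p)|^2\,
\frac{\mu(\mu+b)}{(\mu+b)^2+p^2}.
\label{tau}
\end{equation}
For $0<b\le K$, the last factor is within a factor of two of
$\mu^2/(\mu^2+p^2)$. Thus $b\tau(b)$ varies by at most a factor of four over
this range.

For the numerators, take $k$ real with $0<k\le k_*$, and fix a real $\eta=cK$
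for which Eq.~(\ref{factor}) holds. Decrease $k_*$ so that $nk_*\le\eta/2$.
Conjugation by $e^{\eta z}$ leaves $N_\nu$ unchanged. It turns $\mathcal G_V$
into the restriction $\mathcal G_\eta$ of $[(\hat p+i\eta)^2-s]^{-1}$ to
$[0,L]$. The operator $\bar\chi\mathcal G_\eta$ is a trace-class Volterra
operator, so $\det(1-s\bar\chi\mathcal G_\eta)=1$. With $A=\hat p^2+\eta^2$, the
operator $\mathcal G_\eta(1-s\bar\chi\mathcal G_\eta)^{-1}$ is the restriction of
$A^{-1/2}XA^{-1/2}$, where
\[
X^{-1}=\frac{(\hat p+i\eta)^2}{\hat p^2+\eta^2}-sA^{-1/2}\bar\epsilon A^{-1/2}.
\]
The first term is unitary and the second has norm at most $1/4$, so
$\|X\|\le4/3$. Consequently
\begin{equation}
N_\nu=\det\bigl(1-s\,Y_\nu(s,\eta)\,JA^{-1/2}XA^{-1/2}J^\dagger\bigr).
\end{equation}
The operator subtracted from the identity has trace norm at most
$Ck^2\tau(\eta)$. Its operator norm is at most $Ck^2/K^2$, which is below $1/2$
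after a last decrease of $k_*$. Hence $N_\nu\ne0$. If $k_2\le k_*/2$, the series
for the logarithm and Eqs.~(\ref{lower}) and (\ref{tau}) give
\begin{equation}
|\ln N_\nu|\le Ck^2\tau(\eta)\le Ck^2a\,g(ik_1).
\label{num}
\end{equation}
The analytic function $\Delta_\nu(k)$ cannot vanish in the band, since
$N_\nu/\Delta_\nu$ would then violate $|t_\nu|\le1$ nearby. So $\Phi$ continues
across the band, and we may take $F=\Phi+\ln N_\parallel-\ln N_\perp$.

Finally, $\Omega=k/(1+k^2/k_*^2)$ maps the half-disk conformally onto the upper
half-plane and preserves the imaginary axis. The function
$\hat\Phi(\Omega)=i\Omega g=\Phi/(1+k^2/k_*^2)$ is therefore admissible. Let
$g_0$ be the maximum of $|g|$ on the band. If $g_0>0$, then
$\mathrm{Re}\,(g+g_0)^{-1}$ is a positive harmonic function that is at least
$1/(4g_0)$ on the band. Poisson's formula in the $\Omega$ plane gives
$g(ik_1)\le Cg_0$. (If $g_0=0$, then $g$ vanishes identically.) Now
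Eq.~(\ref{num}) yields $|F-\Phi|\le Ck_2a\max|\Phi|$ in the band. For small
$k_2a$ this implies $\max|\Phi|\le2\max|F|$, and Eq.~(\ref{approx}) follows.
$\square$

\medskip
We now derive a sum rule for admissible functions. It adapts the technique of
composing a Herglotz function with a test function \cite{Bernland,Cassier}.
Inside the open upper half-plane, let $S$ be a segment of the imaginary axis or
a closed disk centered on that axis. The half-plane with $S$ removed is
conformally equivalent to an annulus $q_S<|\zeta|<1$, with the real axis sent to
the unit circle. Put $U=-\ln|\zeta|$ outside $S$, and $U=\ln(1/q_S)$ on $S$.

\medskip\noindent\textbf{Lemma 2.} \emph{If $\Phi$ is admissible and continuous
up to a band, then}
\begin{equation}
\int_{\rm band}U(\Phi(k))\,\frac{dk}{k}\le\frac{\pi^2}{2}.
\label{sumrule}
\end{equation}

\emph{Proof.} Regard $\Phi$ as a function of $s$, and assume that it is not
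constant, since otherwise the integral vanishes. The function $U$ is
continuous, nonnegative and superharmonic. So $U(\Phi(s))$ is at least the
Poisson integral of its values on $[k_1^2,k_2^2]$. Both functions vanish for
$s<0$. Comparing their normal derivatives there gives
\[
(\partial_nU)(\Phi(s))\,\Phi'(s)\ge
\frac1\pi\int_{k_1^2}^{k_2^2}\frac{U(\Phi(s'))}{(s'-s)^2}\,ds' .
\]
Integrate over $s<0$. The right side becomes $(2/\pi)\int U\,dk/k$. On the left,
$\Phi$ is negative and increasing, so it covers part of the negative real axis
once. The flux of $U$ through the whole real axis is $2\pi$, and by symmetry the
negative half carries $\pi$. The left side is therefore at most $\pi$. $\square$

\medskip
For the disk of center $i$ and radius $r<1$, a M\"obius map gives
$r=2q_S/(1+q_S^2)$. For a segment we use the Jacobi function $\mathrm{dn}$
\cite{Akhiezer}. Let its quarter periods be $\mathbf K$ and $\mathbf K'$, its
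nome $q=e^{-\pi\mathbf K'/\mathbf K}$, and its complementary modulus $\kappa'$.
The function $i\,\mathrm{dn}\,u$ maps the strip $0<\mathrm{Im}\,u<\mathbf K'$,
taken modulo $2\mathbf K$, conformally onto the upper half-plane minus
$i[\kappa',1]$. The function $e^{i\pi u/\mathbf K}$ maps the same cylinder onto
an annulus of ratio $q$. By Landen's transformation, $(1-\kappa')/(1+\kappa')$
is the theta quotient in Eq.~(\ref{rho}), and it increases with $q$. Hence the
segment $S=i[1-\rho,1+\rho]$ has $q_S=q$ when $\rho=\rho_B$, and $q_S<q$ when
$\rho<\rho_B$.

\emph{Proof of} (ii) \emph{and} (iii). Suppose that (ii) fails for some
$0<\rho<\rho_B$. Then there is a sequence of crystals with $\sigma\to0$, and
along it $\mathrm{Re}\,F\to0$ uniformly. The allowed intervals for
$\mathrm{Im}\,F$ are disjoint, so each crystal stays in one of them. Its center
$\delta_1$ is congruent to $\delta_0$ modulo $2\pi$, and thus
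$|\delta_1|\ge\delta_0$. On the band, $F/|\delta_1|$ lies within $o(1)$ of
$\pm S$, where $S=i[1-\rho,1+\rho]$. By Lemma 1 the same holds for the
admissible function $\hat\Phi/|\delta_1|$. The sign is positive, because
$\mathrm{Im}\,\hat\Phi\ge0$. The band ratio in $\Omega$ tends to $B$, so Lemma 2
gives $\ln(1/q_S)\ln B\le\pi^2/2$. This says that $q_S\ge q$, a contradiction.

For (iii), the condition $\mathcal C\ge\mathcal C_0$ is equivalent to
$|\tanh[(F-i\pi)/2]|\le\mathcal C_0^{-1/2}$. It confines $F$ to disjoint disks
centered at the odd multiples of $i\pi$, each of radius
\[
\pi r=2\,\mathrm{artanh}\,\mathcal C_0^{-1/2}<\frac{2\pi q}{1+q^2}.
\]
The disk $S$ of center $i$ and radius $r$ has $q_S<q$, and the same argument
applies. $\square$

\medskip
We turn to the construction. The conformal map above suggests the optimal
spectrum,
\begin{equation}
\Phi_*=i\delta_0(1+\rho_B)\,
\mathrm{dn}\left(\frac{\mathbf K'}{\pi}\ln\frac{s-k_1^2}{k_2^2-s}\right),
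\qquad\frac{\mathbf K}{\mathbf K'}=\frac{2\ln B}{\pi}.
\label{extremal}
\end{equation}
Elliptic functions play a similar role in equal-ripple phase-splitting networks
\cite{Darlington}. The argument of $\mathrm{dn}$ maps the upper half $s$ plane
onto the strip $0<\mathrm{Im}\,u<\mathbf K'$, so $\mathrm{Im}\,\Phi_*>0$ there. It
maps the negative $s$ axis onto $u=x+i\mathbf K'$ with $-\mathbf K<x<0$, where
$i\,\mathrm{dn}\,u=\mathrm{cn}\,x/\mathrm{sn}\,x<0$. Thus $\Phi_*$ is admissible.
Inside the band $u$ is real, and $\Phi_*/i$ oscillates between
$\delta_0(1-\rho_B)$ and $\delta_0(1+\rho_B)$.

\emph{Proof of} (i). Choose units with $k_2=1$. Form Eq.~(\ref{extremal}) for a
slightly larger band, whose ripple is still less than $\rho$, and put
$g_*=\Phi_*/(ik)$. This function is positive real, and it is analytic and
positive on $[k_1,k_2]$. We will build a transparent crystal whose retardance
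approximates $kg_*(k)$. For the moment we allow any positive permittivities.

First we synthesize a stack of isotropic layers whose input impedance
approximates $g_*$, by the classical method of Richards \cite{Richards}. Put
$\xi=e^{2ikh}$ and
\[
Z(\xi)=g_*\left(\frac ih\,\frac{1-r\xi}{1+r\xi}\right),\qquad0<r<1 .
\]
On the band, $Z$ tends to $g_*(h^{-1}\tan kh)$ as $r\to1$, and this tends to
$g_*(k)$ as $h\to0$. The function $Z$ is analytic in the closed unit disk, with
real Taylor coefficients and positive real part. By the Fej\'er--Riesz theorem,
we can approximate $\mathrm{Re}\,Z$ on the circle, in the $C^1$ norm, by
$1/|P|^2$, where $P$ is a real polynomial with no zeros in the closed disk. Let
$Z_0$ be the analytic function with this real part that is real at the origin.
It approximates $Z$ uniformly. Apply the Schur algorithm,
\begin{equation}
Z_j=Z_j(0)\,\frac{1+\xi r_j(\xi)}{1-\xi r_j(\xi)},\qquad
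Z_{j+1}=Z_j(0)\,\frac{1+r_j(\xi)}{1-r_j(\xi)} .
\label{schur}
\end{equation}
For a weight $1/|P|^2$, the algorithm reaches a positive constant $1/n_0$ after
finitely many steps. This is the Bernstein--Szeg\H{o} case of Geronimus' theorem
\cite{OPUC}. Equation~(\ref{schur}) states that $Z_j$ is the input impedance of
a layer of index $1/Z_j(0)$ and optical thickness $h$, backed by the impedance
$Z_{j+1}$. So for every integer $M$ there is a finite stack, backed by a medium
of index $n_0$, whose impedance is within $M^{-2}$ of $g_*$ throughout the band.

Next we form a cell by placing a sheet of thickness $4/M$ between this stack and
its mirror image. The sheet is a grating of equal stripes with permittivities 1
and 3. We first give it the effective permittivities $\epsilon_\parallel=2$ and
$\epsilon_\perp=3/2$ \cite{Rytov}, and restore the stripes at the end. In the
sheet, $E'=ik\mathcal H$ and $\mathcal H'=ik\epsilon_\nu E$, where $\mathcal H$ is
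the normalized magnetic field. Use the wave amplitudes
$(E\pm g_*\mathcal H)/(2\sqrt{g_*})$. In this basis each lossless stack reflects
with amplitude $O(M^{-2})$. Its transfer matrix is therefore
$D+O(M^{-2})$, where $D=\mathrm{diag}(e^{i\psi},e^{-i\psi})$ and the real phase
$\psi(k)$ is the same for both polarizations. The transfer matrix of the cell is
\begin{equation}
D\left[1+\frac iM\begin{pmatrix}\phi_\nu&\beta_\nu\\-\beta_\nu&-\phi_\nu
\end{pmatrix}\right]D+O(M^{-2}),
\end{equation}
with
\[
\phi_\nu=2k(\epsilon_\nu g_*+1/g_*),\qquad
\beta_\nu=2k(\epsilon_\nu g_*-1/g_*).
\]
The error constants depend on $g_*$ but not on $M$. Note that
$\phi_\parallel-\phi_\perp=kg_*$.

Now cascade $M$ cells, placing before cell $j$ a spacer of index $n_0$ and
optical thickness $(2j-1)/M$. The chirp prevents the weak reflections from
adding coherently. After the diagonal phases are factored out, the transfer
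matrix is the ordered product of the matrices $1+A_j+O(M^{-2})$. Each $A_j$ is
off-diagonal, with entries of modulus $|\beta_\nu|/M$ and phases
$\pm2\Theta_j$. Here $\Theta_j$ is $kj^2/M$ plus an affine function of $j$. Van
der Corput's test \cite{Titchmarsh} bounds a sum of $l$ exponentials whose phase
has constant second derivative $\gamma>0$ by
$O(l\gamma^{1/2}+\gamma^{-1/2})$. With $\gamma=4k/M$, it gives
\begin{equation}
\Bigl\|\sum_{j\le l}A_j\Bigr\|=O(M^{-1/2})\qquad(l\le M),
\end{equation}
uniformly over the band and whatever the value of $\psi$. The partial products
are bounded and change by $O(1/M)$ at each step. Summation by parts therefore
shows that the full product is $1+O(M^{-1/2})$. Consequently
\begin{equation}
|t_\nu|=1-O(M^{-1/2}),\qquad
t_\parallel/t_\perp=e^{ikg_*}+O(M^{-1/2}).
\end{equation}
Fix $M$ large. Multiply all indices by one constant and divide all thicknesses
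by it, so that every permittivity is at least 1. This leaves the response
unchanged. At each face add an isotropic graded layer that joins the outer
medium to vacuum. If $\ln\epsilon$ is linear in optical depth, its reflection
tends to zero uniformly on the band as its length grows.

It remains to restore the stripes. The structure is now fixed apart from $a$,
and we let $a\to0$. By Eq.~(\ref{factor}) and Cauchy's estimate,
$W_\nu(s)-W_\nu(0)\to0$ in norm, and $W_\parallel(0)=0$. Also,
\[
\langle u,(\bar\epsilon+W_\perp(0))u\rangle
=\min_{\mathrm{curl}\,v=0}\langle ue_y+v,\,\epsilon\,(ue_y+v)\rangle
\ge\int\epsilon_h|u|^2dz,
\]
where $\epsilon_h(z)$ is the harmonic mean of $\epsilon$ over $y$. For smooth
$u$ vanishing near the interfaces, the trial field
$v=\nabla[u\int_0^y(\epsilon_h/\epsilon-1)\,dy']$ attains the lower bound up to
$O(a^2)$. These $u$ are dense and the operators are uniformly bounded, so
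$\bar\epsilon+W_\perp(0)\to\epsilon_h$ strongly. The Green functions in
Eq.~(\ref{det}) form a compact set of trace-class operators as $k$ runs over the
band. The determinants, and hence the amplitudes $t_\nu$, therefore converge
uniformly to those of the effective layered medium. $\square$

\begin{table}
\caption{Values of the closed formulas: the least relative retardance error
$\rho_B$, the optimal contrast $\mathcal C_B$ of a transparent half waveplate,
and the bound $\overline{\mathcal C}_B$ when reflection is allowed.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{cccc}
$B$&$\rho_B$&$\mathcal C_B$&$\overline{\mathcal C}_B$\\ \hline
1.6&$1.10\times10^{-4}$&$3.3\times10^{7}$&$1.3\times10^{8}$\\
2&$3.24\times10^{-3}$&$3.9\times10^{4}$&$1.5\times10^{5}$\\
3&$4.48\times10^{-2}$&201&809\\
4&0.113&31&126
\end{tabular}
\end{ruledtabular}
\end{table}

\medskip
Table~\ref{table} lists some values. The 200:1 contrast of Ref.~\cite{Solli} can
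be kept by a transparent crystal up to $B=3.003$. Allowing reflection cannot
extend this beyond $B=3.68$. The $\pm3\%$ tolerance of Ref.~\cite{Kameshkov} can
be kept up to $B=2.74$, a relative bandwidth of 93\% instead of 46\%. Over their
band, for which $B\approx1.6$, the error can be reduced from 3\% to about
0.011\%.

These comparisons are not made with equal materials. The construction does not
bound the index range or the thickness needed to approach the optimum, and we
have not determined the optimum for a prescribed material such as silicon. The
limits (ii) and (iii) apply to every $n$, but they require a fine lateral
period. They do not cover the devices of Refs.~\cite{Solli,Kameshkov}, whose
periods are comparable with the wavelength in the dielectric.

In conclusion, we have found the exact trade-off between bandwidth and
retardance error for transparent 2D photonic crystal waveplates of fine lateral
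period. A chirped cascade of layered cavities approaches the optimum, and no
choice of thickness or profile can exceed it. The same cascade approximates any
retardance spectrum $kg(k)$ for which $g$ is positive real, and analytic and
positive on the band. To pass the limit at normal incidence, a nonmagnetic
waveplate must use rods in more than one direction, a coarser lateral period,
or dispersive or absorbing materials.

\end{document}
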